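\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newcommand{\Li}{\operatorname{Li}_2}

\title[Large deviations and the mixed phase]{Large deviations and the
mixed phase of the Arndt-Heinzel-Rittenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle (LDP) for the invariant measures
of the Arndt-Heinzel-Rittenberg (AHR) model on a ring, for all
positive hopping rates and densities and every asymmetry $0\le q<1$.
The rate functional vanishes only at the constant profile. Hence the
\emph{mixed phase} seen in simulations does not exist in the
thermodynamic limit, either for the neutral or for the charged system.
We also prove that this phase does exist when $q\to1$ with the size
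$N$, and that it disappears at a sharp threshold for $(1-q)\log N$,
which we compute. The proofs are based on a representation of the
stationary weights as sums over an auxiliary path.
\end{abstract}

\maketitle

\section{Introduction}

A one dimensional lattice gas with short range interactions cannot
separate into phases at equilibrium. Out of equilibrium it can, and
several examples with two conserved quantities are known. For a given
model the question is often hard to decide, and simulations can be
misleading.

The best known instance of this difficulty is the model of Arndt,
Heinzel and Rittenberg \cite{AHR1}, \cite{AHR2}. Positive and negative
particles move in opposite directions on a ring. They pass each other
at rate $1$ and undo the passage at rate $q$. For equal densities and
$q$ slightly below $1$, simulations and mean field theory show a
\emph{mixed phase}: a macroscopic condensate containing both species
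coexists with a dilute fluid. Arndt and Rittenberg \cite{AR} reported
the same phase for the charged system, where the densities differ.

One way to test this picture is the matrix product solution.
Rajewsky, Sasamoto and Speer \cite{RSS} used it to argue that the
neutral system has no transition in a grand canonical ensemble; see
also Sasamoto and Zagier \cite{SZ}. They attributed the condensate to
a huge correlation length, estimated as $10^{70}$ at $q=0.9$. They
conjectured, with a nonrigorous argument, that the conclusion holds
also for the actual invariant measure, where the particle numbers are
fixed. In \cite{KLMST} and \cite{KLMT} the neutral grand canonical
result and the sharp crossover were explained by comparison with a
zero range process. A two species version of the comparison is in
\cite{HE}, and for $q=0$ the currents at general densities are in
\cite{CZ}. To our knowledge, for $0<q<1$ neither the conjecture of
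\cite{RSS} nor the claim of \cite{AR} has been settled, and the mixed
phase has not been proved to occur in any regime.

Another way is to compute the large deviations of the density
profile, since the zeros of the rate functional contain all possible
macroscopic states. Derrida, Lebowitz and Speer \cite{DLS} found this
functional for the exclusion process with open boundaries. Proofs
through an auxiliary path are in \cite{BZ}, \cite{HY} and \cite{GI}.
On the ring, Gabrielli \cite{G} obtained it for the $2$-class TASEP,
which is one point of the AHR family, from the two line construction
of Angel \cite{A}. His functional involves an envelope construction on
the intervals where one species is absent.

In this paper we settle the question for the invariant measure itself.
For fixed rates we prove an LDP whose rate functional has a unique
zero, and we show that the longest cluster has length $O(\log N)$. On
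intervals without vacancies we follow the method of \cite{G}, counting
pairs of lines and optimizing over the auxiliary one by an envelope.
What appears there is the functional of \cite{DLS}. We then let
$q\to1$ and $N\to\infty$ together. Above an explicit critical curve of
densities the mixed phase occurs if $(1-q)\log N$ stays below an
explicit constant $\kappa$, and does not occur if it stays above. For
fixed hopping rates and densities $m_+,m_-$ the constant is
$$
\kappa=2\pi^2+2\log^2(m_+/m_-)\ .
$$
The threshold comes from an identity for splitting and merging
clusters. For splitting and merging in condensing systems of one
species see \cite{CGG}, and for weights depending on the size see also
\cite{BCGJ}.

The sections are arranged as follows. Section \ref{model} defines the
model. Section \ref{words} studies the weight of a single cluster. In
section \ref{inv} we describe the invariant measures and prove the
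equivalence of ensembles. Section \ref{arc} computes exponential
weights on an arc, and section \ref{ldp} combines them into the LDP.
In section \ref{long} we estimate the weight of long clusters when
$q\to1$, and in section \ref{mixed} we deduce the threshold. Theorems
\ref{ens}, \ref{Th1} and \ref{Th2} are the main results.

We do not treat $q\ge1$. The limit $q\to1$ is studied for hopping
rates at least $1-q$, which is the region where \cite{RSS} locates the
crossover. It would be interesting to remove this restriction and to
describe the window $(1-q)\log N\to\kappa$.

The letters $c,C$ denote positive constants that may change from line
to line. For random quantities, $o(N)$ is meant in probability.

\section{The AHR model}
\label{model}

A configuration is an element $\eta\in\{+,-,0\}^{\mathbb Z_N}$, where
$0$ denotes a vacancy. On every bond $(i,i+1)$ the transitions and
their rates are
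$$
+0\xrightarrow{\ \beta\ }0+\ ,\qquad
0-\xrightarrow{\ \alpha\ }-0\ ,\qquad
+-\xrightarrow{\ 1\ }-+\ ,\qquad
-+\xrightarrow{\ q\ }+-\ ,
$$
with $\alpha,\beta>0$ and $0\le q<1$. The original model has
$\alpha=\beta$. The choice $\alpha=\beta=1$, $q=0$ is the $2$-class
TASEP, with the vacancies as second class particles. The numbers
$N_+,N_-,N_0$ of the three letters are conserved, and we take them
positive. The chain has all the transitions of the $2$-class TASEP, so
it is irreducible. We call $\mu_N$ its invariant measure.

Let $\Delta:=\{(\rho_+,\rho_-):\rho_\pm\ge0,\ \rho_++\rho_-\le1\}$,
with interior $\Delta^\circ$, and write $\rho_0:=1-\rho_+-\rho_-$. We
always assume
$$
(N_+,N_-)/N\to m=(m_+,m_-)\in\Delta^\circ\ .
$$
A \emph{cluster} is the string of particles, possibly empty, between a
vacancy and the next one. There are $N_0$ clusters.

Let $\Lambda:=\mathbb R/\mathbb Z$. The set $\mathcal M$ of measurable
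profiles $\rho:\Lambda\to\Delta$, defined a.e., is compact for the
distance $\sup_V|\int_V(\rho-\rho')|$, where $V$ runs over arcs. This
distance induces the weak topology. The empirical profile of $\eta$ is
$$
\pi_N(u):=\big(\mathbf 1\{\eta(\lfloor Nu\rfloor)=+\},\
\mathbf 1\{\eta(\lfloor Nu\rfloor)=-\}\big)\ .
$$

\section{Weights of words}
\label{words}

Set
$$
a:=\frac{1-q}{\alpha}-1\ ,\qquad b:=\frac{1-q}{\beta}-1\ .
$$
Then $a,b>-1$, and $ab<1$ if and only if $\alpha+\beta>1-q$. Let
$X_+,X_-$ be the matrices indexed by $h=0,1,\dots$ with entries
\begin{equation}
\begin{aligned}
(X_+)_{h,h}&=1+bq^h\ ,&\qquad (X_+)_{h,h+1}&=1-q^{h+1}\ ,\\
(X_-)_{h,h}&=1+aq^h\ ,& (X_-)_{h+1,h}&=1-abq^h\ ,
\end{aligned}
\label{mat}
\end{equation}
and zero elsewhere, with $0^0=1$. A direct computation shows that they
satisfy the relations of \cite{DEHP},
\begin{equation}
\begin{gathered}
X_+X_-=qX_-X_++(1-q)(X_++X_-)\ ,\\
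\langle0|X_-=(1+a)\langle0|\ ,\qquad X_+|0\rangle=(1+b)|0\rangle\ .
\end{gathered}
\label{alg}
\end{equation}
For a word $w=w_1\cdots w_n$ in the letters $\pm$ we put
$X_w:=X_{w_1}\cdots X_{w_n}$ and $f(w):=\langle0|X_w|0\rangle$. Thus
$f(w)$ is a sum over nonnegative paths from $0$ to $0$. At a letter
$+$ the path goes up or stays level, and at a letter $-$ it goes down
or stays level. When $ab<1$ the weights of these steps are bounded
below by a positive constant.

Repeated use of the first relation in \eqref{alg} gives
\begin{equation}
X_w=\sum_{i,j}c_{ij}(w)X_-^iX_+^j\ ,\qquad
f(w)=\sum_{i,j}c_{ij}(w)(1+a)^i(1+b)^j\ ,
\label{normal}
\end{equation}
where the $c_{ij}(w)\ge0$ are not all zero and do not depend on $a,b$.
So $f$ is positive, nondecreasing in $a$, and determined by
\eqref{alg}. By the symmetry of \eqref{alg}, reversing a word and
changing all its signs has the effect of exchanging $a$ and $b$.

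The \emph{content} of $w$ is the pair $v=(k,l)$ of the numbers of its
letters $+$ and $-$. Its length is $|v|:=k+l$.

\begin{Le}
\label{mult}
For all words $w,w'$ we have $f(ww')\ge f(w)f(w')$ if $ab\le1$, and
$f(ww')\le f(w)f(w')$ if $ab\ge1$.
\end{Le}
\begin{proof}
Let $ab\le1$ and $f_0(w):=(1+b)^k(1+a)^l$. We have $f=f_0$ on the
words $-^l+^k$. Any other word contains $+-$, and we can apply the
first relation in \eqref{alg} there. Since
$(1+a)+(1+b)\ge(1+a)(1+b)$, induction on the length and on the number
of pairs with a $+$ before a $-$ gives $f\ge f_0$. By \eqref{normal},
$$
f(ww')=\sum c_{ij}(w)\,c_{i'j'}(w')\,(1+a)^i\,f(+^j-^{i'})\,(1+b)^{j'}\ .
$$
Replacing $f$ by $f_0$ on the right we get $f(w)f(w')$. For $ab\ge1$
all inequalities are reversed.
\end{proof}

Define the interval
$$
I:=(0,1)\cap\Big[1-\frac{\alpha}{1-q},\ \frac{\beta}{1-q}\Big]\ ,
$$
which has nonempty interior when $ab<1$. A number $g\in(0,1)$ is in
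$I$ exactly when $t=g/(1-g)$ satisfies $t\ge a$ and $bt\le1$.

\begin{Le}
\label{second}
Let $X'_\pm$ be the matrices \eqref{mat} with $a$ replaced by $0$.
Then
\begin{equation}
f(w)=\sum_{h\ge0}a^h\langle h|X'_w|0\rangle\ .
\label{free}
\end{equation}
Moreover, if $ab<1$ and $g_1\le\dots\le g_n$ belong to $I$, then
\begin{equation}
f(w)\le\prod_{j:\,w_j=+}\frac1{g_j}\prod_{j:\,w_j=-}\frac1{1-g_j}\ .
\label{upper}
\end{equation}
\end{Le}
\begin{proof}
Identify $|h\rangle$ with the monomial $t^h$. On polynomials,
\begin{equation}
X'_-P(t)=(1+t)P(t)\ ,\qquad
X'_+P(t)=\Big(1+\frac1t\Big)P(t)-\frac{1-bt}{t}P(qt)\ .
\label{poly}
\end{equation}
These operators satisfy \eqref{alg} with evaluation at $t=a$ in place
of $\langle0|$. Hence $P_w:=X'_w1$ satisfies $P_w(a)=f(w)$, which is
\eqref{free}. By \eqref{normal}, $P_w$ is positive and nondecreasing
on $(-1,\infty)$. With $t_j:=g_j/(1-g_j)$ we have $f(w)\le P_w(t_1)$.
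By \eqref{poly} this is at most $P_{w_2\cdots w_n}(t_1)$ times the
factor with $j=1$ in \eqref{upper}. Increase $t_1$ to $t_2$ and
repeat.
\end{proof}

Let $Z(v)$ be the sum of $f(w)$ over the words of content $v$. For
$x,y>0$ set
$$
Z_n(x,y):=\sum_{k+l=n}Z(k,l)x^ky^l=\langle0|(xX_++yX_-)^n|0\rangle\ ,
\qquad G:=\sum_{n\ge0}Z_n\ .
$$
The entries \eqref{mat} are bounded, so $G(x,y)$ is finite for small
$x,y$.

Suppose $ab<1$ and put $A:=a\sqrt{y/x}$, $B:=b\sqrt{x/y}$. The matrix
$xX_++yX_-$ is tridiagonal, and symmetrizing it we get
\begin{equation}
Z_n(x,y)=\int\big(x+y+\sqrt{xy}\,t\big)^n\,\nu(dt)\ ,
\label{spec}
\end{equation}
where $\nu$ is the probability measure that orthogonalizes the
Al-Salam-Chihara polynomials
$$
tQ_h=Q_{h+1}+(A+B)q^hQ_h+(1-q^h)(1-ABq^{h-1})Q_{h-1}\ .
$$
This measure is known; see \cite{AI}, \cite{AW} and section 3 of
\cite{BW}. We write $(z)_\infty:=\prod_{j\ge0}(1-zq^j)$.

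\begin{Pro}
\label{asc}
For real $A,B$ with $AB<1$, the measure $\nu$ is the sum of the image
under $\theta\mapsto2\cos\theta$ of $\Gamma(\theta)d\theta$ on
$(0,\pi)$, where
$$
\Gamma(\theta):=\frac{(q)_\infty(AB)_\infty}{2\pi}
\left|\frac{(e^{2i\theta})_\infty}
{(Ae^{i\theta})_\infty(Be^{i\theta})_\infty}\right|^2\ ,
$$
and of finitely many atoms. These lie at the points $z+1/z$ with
$z\in\{Aq^j,Bq^j:j\ge0\}$ and $|z|>1$.
\end{Pro}

The next lemma is the reason why there is no condensate. For $x=y$ and
$\alpha=\beta$ it is the mechanism identified in \cite{KLMST}.

\begin{Le}
\label{steep}
If $\sum_nnZ_n(x,y)<\infty$, then $G$ is finite in a neighborhood of
$(x,y)$.
\end{Le}
\begin{proof}
It suffices to show that $Z_n(x,y)$ decays exponentially. If $ab\ge1$
the sequence is submultiplicative by lemma \ref{mult}, and one of its
terms is less than $1$.

If $ab<1$, write \eqref{spec} as $Z_n=\int t^n\nu'(dt)$. Summing over
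even $n$ we see that $\nu'$ is carried by $(-1,1)$ and that
$t^2(1-t^2)^{-2}$ is integrable. The continuous part of $\nu'$ has
support $[(\sqrt x-\sqrt y)^2,(\sqrt x+\sqrt y)^2]$. If the right
endpoint were $1$, then $1-t$ would be of order $\theta^2$ near
$\theta=0$. Since $\Gamma(\theta)\ge c\theta^2$ there, integrability
would fail. There are finitely many atoms, so $\nu'$ has compact
support in $(-1,1)$.
\end{proof}

\section{Invariant measures}
\label{inv}

Let $X_0:=|0\rangle\langle0|$. The matrix product solution
(\cite{DJLS}, \cite{AHR2}, \cite{HE}) states that
$\mu_N(\eta)=W(\eta)/\mathcal Z(N_+,N_-,N_0)$, where $\mathcal Z$ is
the normalization and
$$
W(\eta):=\operatorname{Tr}\big(X_{\eta(1)}\cdots X_{\eta(N)}\big)
=\prod_{\text{clusters }w\text{ of }\eta}f(w)\ .
$$
Indeed, by \eqref{alg}, the gain minus the loss at a bond carrying the
letters $\sigma\sigma'$ is obtained by replacing $X_\sigma
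X_{\sigma'}$ with $(1-q)(\sigma'X_\sigma-\sigma X_{\sigma'})$, reading
the letters as $1,-1,0$. The sum over the bonds telescopes.

When $G(x,y)<\infty$, let $p_{x,y}(w):=f(w)x^ky^l/G(x,y)$. Let
$\mathbb P_{x,y}$ be the law of $N_0$ independent words with
distribution $p_{x,y}$, call $v_i$ their contents, and let
$\mathcal C$ be the event $\sum_iv_i=(N_+,N_-)$. A configuration with
a marked vacancy is the same thing as a site together with a list of
words in $\mathcal C$. Hence, under $\mu_N$, the list of clusters read
from a uniformly chosen vacancy has law
$\mathbb P_{x,y}(\,\cdot\,|\,\mathcal C)$, and
\begin{equation}
\mathcal Z(N_+,N_-,N_0)=\frac N{N_0}\,G(x,y)^{N_0}x^{-N_+}y^{-N_-}\,
\mathbb P_{x,y}(\mathcal C)\ .
\label{part}
\end{equation}
For $\rho\in\Delta$ define
\begin{equation}
s(\rho):=\inf_{\{x,y>0:\ G(x,y)<\infty\}}
\big\{\rho_0\log G(x,y)-\rho_+\log x-\rho_-\log y\big\}\ .
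\label{s}
\end{equation}

\begin{Le}
\label{fug}
The function $s$ is concave and continuous on $\Delta$. For
$\rho\in\Delta^\circ$ the infimum is attained at a unique point
$(x(\rho),y(\rho))$. This point is interior to $\{G<\infty\}$ and is
real analytic in $\rho$. The mean content under the corresponding
$p_{x,y}$ is $\rho/\rho_0$. The point is not a minimizer for any other
element of $\Delta$.
\end{Le}
\begin{proof}
We have $G\ge1$, and $G<\infty$ forces $x(1+b)<1$ and $y(1+a)<1$. So
$s$ is finite. It is concave and upper semicontinuous, being an
infimum of affine functions. Such a function on a simplex is
continuous (\cite{R}, theorem 10.2).

Let $\rho\in\Delta^\circ$. As a function of $(\log x,\log y)$, the
expression in \eqref{s} is lower semicontinuous, and strictly convex
where finite. It tends to infinity at infinity, because
$G\ge c_j\max\{1,x^j,y^j\}$ for every $j$. It therefore has a unique
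minimizer $(x,y)$. Comparison with $(e^{-t}x,e^{-t}y)$ gives
$$
\sum_wp_{x,y}(w)\,e^{-t(k+l)}\ge e^{-t(\rho_++\rho_-)/\rho_0}\ ,
\qquad t>0\ .
$$
Letting $t\downarrow0$ we see that the mean length is finite. By lemma
\ref{steep} the minimizer is interior. So the gradient vanishes, which
says that the mean content is $\rho/\rho_0$. If the same point is a
minimizer for $\rho'\in\Delta$, then $\rho'=\rho'_0\,\rho/\rho_0$ and
hence $\rho'=\rho$. The covariance matrix of the content is positive
definite, and analyticity follows from the inverse function theorem.
\end{proof}

\begin{Th}
\label{ens}
Let $\alpha,\beta>0$, $0\le q<1$ and $m\in\Delta^\circ$, and put
$(x,y)=(x(m),y(m))$. Under $\mu_N$ the longest cluster has length at
most $C\log N$ with probability tending to one. Any fixed number of
clusters following a uniformly chosen vacancy converge in law to
independent words with distribution $p_{x,y}$. The mean currents of
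positive particles to the right and of negative particles to the left
converge to
$$
J_+=(1-q)\big[x(1-m_+)+ym_+\big]\ ,\qquad
J_-=(1-q)\big[y(1-m_-)+xm_-\big]\ ,
$$
which are real analytic functions of $m\in\Delta^\circ$.
\end{Th}
\begin{proof}
Use the point $(x_N,y_N)\to(x,y)$ associated with $(N_+,N_-)/N$. The
contents have mean $(N_+,N_-)/N_0$ and uniformly exponential tails,
and their limit law charges every pair of nonnegative integers. By the
local limit theorem, for fixed $j$ and $v$,
$$
N\,\mathbb P_{x_N,y_N}\big(v_1+\dots+v_{N_0-j}=(N_+,N_-)-v\big)
$$
converges to a positive constant independent of $j$ and $v$. This
gives the convergence of the clusters. It also gives
$\mathbb P_{x_N,y_N}(\mathcal C)\ge c/N$, so a cluster longer than $t$
has probability at most $CN^2e^{-ct}$.

By \eqref{alg} we have
$\beta X_+X_0+X_+X_--qX_-X_+=(1-q)(X_0+X_-+X_+)$. By rotation
invariance the mean current of positive particles is then
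$$
(1-q)\,\frac{(N_0+N_-)\mathcal Z(N_+-1,N_-,N_0)
+N_+\mathcal Z(N_+,N_--1,N_0)}{(N-1)\,\mathcal Z(N_+,N_-,N_0)}\ .
$$
By \eqref{part} and the local limit theorem the two ratios of
normalizations tend to $x$ and $y$. The other current is symmetric.
\end{proof}

\section{Large deviations on an arc}
\label{arc}

A word in the three letters $+,-,0$ is cut by its vacancies into words
in the letters $\pm$. Its weight $W$ is the product of their weights
$f$.

Let $\rho$ be a profile on an arc $V$, identified with $[0,\ell]$. A
word of length $n$ \emph{$\delta$-follows} $\rho$ if
$|n-N\ell|\le\delta N$ and, for all $u\le\ell$ and each letter
$\sigma$, the number of $\sigma$ among its first
$\min\{\lfloor Nu\rfloor,n\}$ letters is within $\delta N$ of
$N\int_0^u\rho_\sigma$. By Mogulskii's theorem (\cite{DZ}, theorem
5.1.2), the number of such words has exponential rate
$-\int_V\sum_\sigma\rho_\sigma\log\rho_\sigma$ as $N\to\infty$ and
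then $\delta\downarrow0$. The rate is unchanged if we require
$n=\lfloor N\ell\rfloor$ and, when $\rho_0=0$, if we forbid vacancies.

We define
$$
\underline\Sigma(V):=\lim_{\delta\downarrow0}\liminf_{N\to\infty}
\frac1N\log\sum_{w\ \delta\text{-follows }\rho}W(w)\ ,
$$
and $\overline\Sigma(V)$ in the same way with $\limsup$. The quantity
$\underline\Sigma$ is superadditive when an arc is split in two.
Indeed, joining two words by a vacancy multiplies their weights, and
each word is obtained in at most $CN$ ways.

\begin{Le}
\label{local}
Let $\bar\rho_V$ be the average of $\rho$ on $V$. Then
$$
\int_Vs(\rho(u))\,du\le\underline\Sigma(V)\le\overline\Sigma(V)
\le\ell\,s(\bar\rho_V)\ .
$$
\end{Le}
\begin{proof}
The words with letter counts $n_+,n_-,n_0$ have total weight at most
$G^{n_0+1}x^{-n_+}y^{-n_-}$ for all $x,y$. Optimizing gives the bound
$\exp\{(n+1)s(\frac{n_+}{n+1},\frac{n_-}{n+1})\}$. There are
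polynomially many possible counts and $s$ is continuous, so the last
inequality follows.

For the first, let $\rho\in\Delta^\circ$ be constant and
$(x,y)=(x(\rho),y(\rho))$. Join by vacancies
$\lfloor N\ell\rho_0\rfloor$ independent words of law $p_{x,y}$. By
the law of large numbers the result $\delta$-follows $\rho$ with
probability tending to one. On this event its weight is its
probability times $\exp\{N\ell s(\rho)+O(\delta N)\}$. Superadditivity
extends the bound to step functions with values in $\Delta^\circ$. Any
profile is an $L^1$ limit of these. By its definition
$\underline\Sigma(V)$ is upper semicontinuous along such a sequence,
while $\int_Vs(\rho)$ is continuous.
\end{proof}

In the rest of this section $ab<1$ and $\rho_0=0$ a.e.\ on $V$. Set
\begin{gather*}
H(r,g):=-r\log g-(1-r)\log(1-g)\ ,\\
H(r):=H(r,r)\ ,\qquad \varphi(r):=\inf_{g\in I}H(r,g)\ .
\end{gather*}
The function $\varphi$ is concave, equals $H$ on $I$, and is affine on
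each side of $I$. Let $F(u):=\int_0^u\rho_+$, let $\check F$ be its
convex envelope on $V$, and let $\rho^V$ be the derivative of
$\check F$. It is nondecreasing with values in $[0,1]$. We define
\begin{equation}
\Phi(V):=\int_V\big[H(\rho_+(u))+\varphi(\rho^V(u))\big]\,du\ .
\label{Phi}
\end{equation}

\begin{Le}
\label{twoline}
Let $\psi:V\to[0,1]$ be measurable and such that
$h(u):=\int_u^\ell(\psi-\rho_+)\ge0$ for all $u$. If $h(0)=0$ or
$a>0$, then
$$
\underline\Sigma(V)\ge\int_V\big[H(\rho_+)+H(\psi)\big]+h(0)\log a\ ,
$$
where the last term is omitted when $h(0)=0$.
\end{Le}
\begin{proof}
Let $w,w'$ be words in the letters $\pm$, of length
$n=\lfloor N\ell\rfloor$, that $\delta$-follow $\rho$ and
$(\psi,1-\psi)$ respectively. Put $j:=\lceil4\delta N\rceil$ and
$\tilde w:=+^j\,w\,-^{2j}$. This word $C\delta$-follows $\rho$.

We associate with $w'$ a path for $\tilde w$. It starts at
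$\lfloor Nh(0)\rfloor$ and goes up $j$ times. It then makes the steps
$\mathbf 1\{w_i=+\}-\mathbf 1\{w'_i=+\}$ for $i=1,\dots,n$. After $i$
of them its height is within $3\delta N$ of $j+Nh(i/N)$. So it stays
at height at least $\delta N$ and arrives at height at most $2j$.
Finally it goes down to $0$ and stays there.

This path contributes to $\langle0|X_{\tilde w}|0\rangle$ if $h(0)=0$,
and to \eqref{free} otherwise. In either case all terms of the
expansion are nonnegative. The $n$ central steps have weights at least
$1-Cq^{\delta N-1}$ and the others at least $c$. Different $w'$ give
different paths. Therefore, for large $N$,
$$
f(\tilde w)\ge\tfrac12\,c^{3j}\,a^{\lfloor Nh(0)\rfloor}\,\#\{w'\}\ .
$$
Sum over $w$, let $N\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{Le}
\label{envelope}
We have $\underline\Sigma(V)=\overline\Sigma(V)=\Phi(V)$.
\end{Le}
\begin{proof}
Let $I'\subset I$ be a compact interval and let $g(u)$ be the point of
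$I'$ nearest to $\rho^V(u)$. By lemma \ref{mult}, erasing the
vacancies of a word does not decrease its weight. Since $g$ is
nondecreasing, \eqref{upper} and a summation by parts give
$$
W(w)\le\exp\Big\{N\int_VH(\rho_+,g)+O(\delta N)\Big\}
$$
for every $w$ that $\delta$-follows $\rho$. On each component of
$\{F>\check F\}$ the function $g$ is constant, and $\rho_+$ and
$\rho^V$ have the same integral. On $\{F=\check F\}$ they agree a.e.
Hence
$$
\int_VH(\rho_+,g)=\int_VH(\rho^V,g)=\int_V\min_{g'\in I'}H(\rho^V,g')\ .
$$
Counting the words and letting $I'\uparrow I$ we get
$\overline\Sigma(V)\le\Phi(V)$.

For the lower bound, split $V$ into three consecutive arcs, possibly
empty, on which $\rho^V$ is below, inside and above the closure of
$I$. Near an interior splitting point $\check F$ is not affine, so
$F=\check F$ at the endpoints of all three arcs. By superadditivity it
is enough to bound $\underline\Sigma$ on each arc by its contribution
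to \eqref{Phi}.

On the middle arc apply lemma \ref{twoline} with $\psi=\rho^V$. Then
$h=F-\check F$ vanishes at both ends and $H(\psi)=\varphi(\rho^V)$.

If the left arc $[0,u_1]$ is nonempty, then $a>0$ and
$g_0:=\inf I=a/(1+a)$. Apply the lemma with $\psi=g_0$. This is
allowed since $h(u)\ge\int_u^{u_1}(g_0-\rho^V)\ge0$, with equality at
$u=0$. From $a=g_0/(1-g_0)$ we obtain
$$
u_1H(g_0)+h(0)\log a=\int_0^{u_1}H(\rho^V,g_0)
=\int_0^{u_1}\varphi(\rho^V)\ .
$$
The right arc reduces to the left one by reversing the words and
changing their signs.
\end{proof}

\section{LDP for fixed rates}
\label{ldp}

Let $\rho\in\mathcal M$ have mean $m$. If $\alpha+\beta>1-q$, let
$\mathcal U$ be the union of the open arcs on which $\rho_0=0$ a.e.,
and let $\mathcal U_i$ be its connected components. Since $m_0>0$ we
have $\mathcal U\ne\Lambda$. If $\alpha+\beta\le1-q$, set
$\mathcal U:=\emptyset$.

\begin{Th}
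\label{Th1}
Let $\alpha,\beta>0$, $0\le q<1$ and $m\in\Delta^\circ$. Under $\mu_N$
the profile $\pi_N$ satisfies an LDP on $\mathcal M$ with speed $N$
and good rate functional
\begin{equation}
S(\rho)=s(m)-\int_{\mathcal U^c}s(\rho(u))\,du-\sum_i\Phi(\mathcal U_i)
\label{rate}
\end{equation}
if $\int_\Lambda\rho=m$, and $S(\rho)=+\infty$ otherwise. Here $s$ and
$\Phi$ are given by \eqref{s} and \eqref{Phi}. The functional $S$
vanishes only at the constant profile $m$. It is convex if and only if
$\alpha+\beta\le1-q$.
\end{Th}
\begin{proof}
By \eqref{part} and the proof of theorem \ref{ens},
$N^{-1}\log\mathcal Z\to s(m)$. Since $\mathcal M$ is compact, it
suffices to find the exponential rate of small balls (\cite{DZ},
theorem 4.1.11). If $\int\rho\ne m$, a small ball around $\rho$
eventually has probability zero. So let $\int\rho=m$. We show that the
total weight of the configurations with $\pi_N$ within $\delta$ of
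$\rho$ has rate $s(m)-S(\rho)$, as $N\to\infty$ and then
$\delta\downarrow0$.

We begin with the upper bound. Cut $\Lambda$ into arcs at finitely
many points of $\mathcal U^c$. If $ab<1$, every neighborhood of a
cutting point has $\int\rho_0>0$. Given $\gamma>0$, for small $\delta$
each configuration in the ball then has a vacancy within $\gamma N$
sites of each cutting point. Its weight factorizes at these vacancies,
and the pieces $C(\gamma+\delta)$-follow $\rho$ on the respective
arcs. If $ab\ge1$ we cut at the points themselves, which by lemma
\ref{mult} does not decrease the weight. The pieces determine the
configuration up to a rotation. In both cases the rate is at most
$\sum_V\overline\Sigma(V)$.

Take increasing finite sets of cutting points, with union dense in
$\mathcal U^c$, such that the $k$-th contains the endpoints of the
$\mathcal U_i$ with $i\le k$. Lemmas \ref{local} and \ref{envelope}
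bound the rate by
$$
\sum_{i\le k}\Phi(\mathcal U_i)+\sum_{\text{other arcs }V}|V|\,s(\bar\rho_V)\ .
$$
The other arcs have maximal length tending to zero, and their union
decreases to $\mathcal U^c$ up to a null set. By Lebesgue's
differentiation theorem and the continuity of $s$, the bound tends to
$s(m)-S(\rho)$.

For the lower bound, open $\Lambda$ into an arc at a point of
$\mathcal U^c$. Superadditivity and the same two lemmas give
$$
\underline\Sigma(\Lambda)\ge\sum_{i\le k}\Phi(\mathcal U_i)
+\int_{\Lambda\setminus\bigcup_{i\le k}\mathcal U_i}s(\rho)\ ,
$$
which also tends to $s(m)-S(\rho)$. It remains to fix the particle
numbers. Take the words that $\gamma^2$-follow $\rho$ with
$\lfloor(1-\gamma)N\rfloor$ in place of $N$. For small $\gamma$, each
of them lacks between $c\gamma N$ and $C\gamma N$ copies of each
letter. Append these in the form $0^j-^l+^k0$ and close the ring. This
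multiplies the weight by $(1+a)^l(1+b)^k\ge e^{-C\gamma N}$. The
profile obtained is within $C\gamma$ of $\rho$, and each configuration
arises at most $N$ times. Letting $\gamma\downarrow0$ completes the
proof of the LDP.

We now find the zeros. Let $\hat s$ be the affine function of $\rho$
in \eqref{s} with $(x,y)=(x(m),y(m))$. By lemma \ref{fug},
$\hat s\ge s$ on $\Delta$ with equality only at $m$. Lemmas
\ref{local} and \ref{envelope} give
$\Phi(\mathcal U_i)\le|\mathcal U_i|\,s(\bar\rho_{\mathcal U_i})$.
Since $s(m)=\int_\Lambda\hat s(\rho)$,
$$
S(\rho)\ge\int_{\mathcal U^c}(\hat s-s)(\rho)
+\sum_i|\mathcal U_i|\,(\hat s-s)(\bar\rho_{\mathcal U_i})\ .
$$
The averages $\bar\rho_{\mathcal U_i}$ have no vacancies, so they
differ from $m$. Thus $S(\rho)=0$ forces $\mathcal U=\emptyset$ and
$\rho=m$ a.e.

If $\alpha+\beta\le1-q$, then $S$ is convex because $s$ is concave.
Otherwise, take $\rho$ of mean $m$ equal to $(1,0)$ on $[0,\ell]$, to
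$(0,1)$ on $[\ell,2\ell]$, and to a constant in $\Delta^\circ$
elsewhere. By \eqref{upper}, $G(x,y)<\infty$ if $x/g+y/(1-g)<1$ for
some $g\in I$. Hence $s(1,0)\le\varphi(1)$ and $s(0,1)\le\varphi(0)$.
As $\varphi$ is concave and not affine,
$$
\lim_{t\downarrow0}S\big((1-t)\rho+tm\big)-S(\rho)
=\ell\,\big[2\varphi(1/2)-s(1,0)-s(0,1)\big]>0\ .
$$
This is incompatible with convexity.
\end{proof}

In particular, a profile with a condensate has exponentially small
probability, whatever the densities. For $\alpha=\beta=1$ and $q=0$
one has $\mathcal Z=\binom N{N_+}\binom N{N_-}$, so that
$s(\rho)=H(\rho_+)+H(\rho_-)$ and $\varphi=H$. Formula \eqref{rate} is
then the envelope formula of \cite{G}. The envelope is concave there
because the particles jump to the left.

\section{Long clusters}
\label{long}

From now on the rates depend on $N$. We assume that
\begin{equation}
\begin{gathered}
q\to1\ ,\qquad(1-q)N\to\infty\ ,\qquad
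\frac{1-q}\beta\to\lambda_+\ ,\qquad\frac{1-q}\alpha\to\lambda_-\ ,\\
1-q\le\alpha,\beta\le C\ ,\qquad c\le\alpha/\beta\le C\ .
\end{gathered}
\label{hyp}
\end{equation}
Then $a,b\in(-1,0]$, and $\lambda_\pm\in[0,1]$ are both positive or
both zero. Fixed $\alpha,\beta$ correspond to $\lambda_\pm=0$. We
write $q=e^{-1/T}$, so that $(1-q)T\to1$, $T\to\infty$ and $T=o(N)$.

Let $a_*:=\lambda_--1$ and $b_*:=\lambda_+-1$ be the limits of $a$ and
$b$. With $\Li(t):=-\int_0^t\log(1-u)\,du/u$ we define, for $0<r<1$,
\begin{equation}
\kappa(r):=\pi^2+2\Li(a_*b_*)-4\Li\Big(a_*\frac{1-r}r\Big)
-4\Li\Big(b_*\frac r{1-r}\Big)\ .
\label{kappa}
\end{equation}
This function is continuous and at least $\pi^2$.

We abbreviate $Z_n(r):=Z_n(r^2,(1-r)^2)$. In this section $K$ is a
compact subset of $(0,1)$. The constants $c,C$ may depend on $K$ but
not on $N$, $n$ or $\epsilon$. The symbol $\pm\epsilon T$ stands for a
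quantity of absolute value at most $\epsilon T$.

\begin{Le}
\label{size}
For large $N$ and all $r\in K$, $n\ge1$,
\begin{equation}
Z_n(r)\le1\ ,\qquad Z_n(r)\le e^{-cn}+Ce^{-T}n^{-3/2}\ .
\label{crude}
\end{equation}
For every $\epsilon>0$ there is $\omega$ such that, for large $N$ and
all $r\in K$, $n\ge\omega T$,
\begin{equation}
Z_n(r)=n^{-3/2}\exp\{-\kappa(r)T/2\pm\epsilon T\}\ .
\label{fine}
\end{equation}
\end{Le}
\begin{proof}
We use \eqref{spec} and proposition \ref{asc} with $x=r^2$ and
$y=(1-r)^2$. Here $A,B\le0$. At $t=2\cos\theta$ the base of the power
in \eqref{spec} is $1-4r(1-r)\sin^2(\theta/2)$. At an atom we have
$t<-2$, so the base is less than $(2r-1)^2$. It is also nonnegative.
Indeed, for $Aq^j<-1$ it equals $(1+z)(y+x/z)$ with
$z=aq^j\in(-1,0)$ and $z^2y>x$, and the case of $B$ is symmetric.
Hence $Z_n(r)\le1$ and, for any fixed $\theta_0\in(0,1]$,
\begin{equation}
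0\le Z_n(r)-\int_0^{\theta_0}\big(1-4r(1-r)\sin^2(\theta/2)\big)^n
\,\Gamma(\theta)\,d\theta\le e^{-cn}\ .
\label{edge}
\end{equation}

From $|1-te^{i\theta}|^2=(1-t)^2+4t\sin^2(\theta/2)$ we get
$$
\Gamma(\theta)=\frac{2D}\pi\sin^2\theta\,
\prod_{j\ge1}\Big(1+\frac{\sin^2\theta}{\sinh^2(j/2T)}\Big)
\prod_{t}\Big(1+\frac{4t\sin^2(\theta/2)}{(1-t)^2}\Big)^{-1}\ ,
$$
where $t$ runs over $Aq^j$ and $Bq^j$, $j\ge0$, and
$$
D:=\frac{(q)_\infty^3\,(ab)_\infty}{(A)_\infty^2\,(B)_\infty^2}\ .
$$
The first product is between $1$ and
$\prod_j(1+4T^2\theta^2/j^2)\le e^{2\pi T\theta}$. For $\theta\le1$
each parenthesis in the second lies in $[3/4,1]$ and is at least
$1-|t|\theta^2$. So the second product is between $1$ and
$e^{CT\theta^2}$. Thus
\begin{equation}
\tfrac14D\theta^2\le\Gamma(\theta)\le D\theta^2e^{CT\theta}\ ,
\qquad0<\theta\le1\ .
\label{gam}
\end{equation}

Comparing a monotone sum with an integral gives
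$|\log(t)_\infty+T\Li(t)|\le|\log(1-t)|$ for $t<1$. We have
$1-ab\ge1+a\ge c/T$ and $\Li(1)=\pi^2/6$. Therefore, uniformly in
$r\in K$,
$$
\log D=-\kappa(r)T/2+o(T)\ .
$$
Fix $\theta_0$ so that $C\theta_0\le1$ in \eqref{gam}. Then
$\Gamma(\theta)\le e^{-T}\theta^2$ on $(0,\theta_0)$, and the power in
\eqref{edge} is at most $e^{-cn\theta^2}$. This proves \eqref{crude}.
Using $CT\theta\le cn\theta^2/2+C'T^2/n$ for an upper bound, and
integrating only up to $\theta_0n^{-1/2}$ for a lower bound, we find
$$
cDn^{-3/2}\le Z_n(r)\le CDn^{-3/2}e^{CT^2/n}+e^{-cn}\ .
$$
For large $\omega$ this implies \eqref{fine}.
\end{proof}

For $\alpha=\beta=1$ and $r=1/2$, the constant $D$ is the small
quantity computed in formula (4.17) of \cite{RSS}.

If $k/n\ge r'\ge r$ or $k/n\le r'\le r$, with $n=k+l$, Pinsker's
inequality gives
$r^{2k}(1-r)^{2l}\le e^{-4n(r'-r)^2}(r')^{2k}(1-r')^{2l}$. For
$0<u<\min\{r,1-r\}$ we deduce
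\begin{equation}
\sum_{k+l=n,\ |k/n-r|\ge u}Z(k,l)\,r^{2k}(1-r)^{2l}
\le e^{-4nu^2}\big[Z_n(r+u)+Z_n(r-u)\big]\ .
\label{chernoff}
\end{equation}

We also need two estimates for a sum $Y$ of a large number $j$ of
independent Bernoulli variables, with parameters in a fixed compact
subset of $(0,1)$:
\begin{equation}
c\,j^{-1/2}e^{-C(i-\mathbb EY)^2/j}\le\mathbb P(Y=i)\le Cj^{-1/2}\ .
\label{bern}
\end{equation}
The upper bound holds for all $i$, by the local limit theorem. The
lower bound holds for integers $i$ with $|i-\mathbb EY|\le cj$. To see
this, tilt the law by $e^{tY}$, with $t=O(|i-\mathbb EY|/j)$ chosen so
that the mean becomes $i$. Then apply the local limit theorem and
$\mathbb Ee^{t(Y-i)}\ge e^{t(\mathbb EY-i)}$.

\begin{Le}
\label{content}
For every $\epsilon>0$ there is $\omega$ such that, for large $N$,
whenever $n=k+l\ge\omega T$ and $k/n\in K$,
$$
Z(k,l)=n^{-2}\exp\{2nH(k/n)-\kappa(k/n)T/2\pm\epsilon T\}\ .
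$$
\end{Le}
\begin{proof}
Put $r=k/n$, $x=r^2$ and $y=(1-r)^2$. Expand $Z_n(r)$ over pairs
consisting of a word and a path, and normalize the terms to a
probability $\mathbb P$. If $\mathsf k$ is the number of letters $+$,
then
$$
Z(k,l)=e^{2nH(r)}Z_n(r)\,\mathbb P(\mathsf k=k)\ .
$$
By \eqref{fine}, and since $\epsilon$ is arbitrary, it suffices to
prove that for large $\omega$
\begin{equation}
cn^{-1/2}e^{-C\epsilon T}\le\mathbb P(\mathsf k=k)\le Cn^{-1/2}\ .
\label{goal}
\end{equation}

Condition on a path with $j$ level steps. It has $(n-j)/2$ steps up,
all with the letter $+$, and as many steps down, all with the letter
$-$. The letters at the level steps are independent, with odds
$x(1+bq^h):y(1+aq^h)$ at height $h$. The ratio $(1+bq^h)/(1+aq^h)$
lies between $1$ and $\alpha/\beta$. So \eqref{bern} applies to
$\mathsf k-(n-j)/2$.

The entries \eqref{mat} are at most $1$, $x+y\le1$ and
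$\sqrt{xy}\le1/4$. Hence the pairs with $j$ level steps have total
weight at most $\binom nj2^{-(n-j)}$. For a small constant $c_1$, the
sum over $j\le c_1n$ is at most $e^{-n/2}$. For large $\omega$ we have
$Z_n(r)\ge e^{-n/4}$, so $\mathbb P(j\le c_1n)\le e^{-n/4}$. The upper
bound in \eqref{goal} follows.

Now put $u:=(\epsilon T/n)^{1/2}\le(\epsilon/\omega)^{1/2}$. We apply
\eqref{fine} on a neighborhood of $K$ and use the continuity of
$\kappa$. For large $\omega$ this gives
$Z_n(r\pm u)\le e^{3\epsilon T}Z_n(r)$. By \eqref{chernoff},
$\mathbb P(|\mathsf k-k|\ge un)\le2e^{-\epsilon T}$. Given the path,
the variance of $\mathsf k$ is at most $n=o(u^2n^2)$. So with
probability at least $1/2$ the path has $j>c_1n$ and the conditional
mean of $\mathsf k$ is within $2un$ of $k$. For such a path,
\eqref{bern} bounds the conditional probability of $\mathsf k=k$ from
below by $cn^{-1/2}e^{-Cu^2n}$. This proves \eqref{goal}.
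\end{proof}

\section{The mixed phase}
\label{mixed}

We keep the assumptions \eqref{hyp} and set
$$
\chi:=\sqrt{m_+/\lambda_+}+\sqrt{m_-/\lambda_-}\ ,
$$
with $\chi=\infty$ if $\lambda_\pm=0$. When $\chi>1$ there is a unique
pair $(\tau,r)\in(0,1)^2$ such that
\begin{equation}
m=\tau\,(r,1-r)+(1-\tau)\big(\lambda_+r^2,\lambda_-(1-r)^2\big)\ .
\label{lever}
\end{equation}
Indeed, let $r_\pm(\tau)$ be the positive root of
$\tau r+(1-\tau)\lambda_\pm r^2=m_\pm$. The sum $r_++r_-$ tends to
$\chi$ as $\tau\downarrow0$ and is less than $1$ at $\tau=1$. Wherever
it equals $1$ its derivative is negative, because there
$\lambda_\pm r_\pm<1$. In this case we put $(x,y):=(r^2,(1-r)^2)$ and
$\kappa:=\kappa(r)$.

When $\chi\le1$ we put $\tau:=0$, $r:=\chi^{-1}\sqrt{m_+/\lambda_+}$
and $(x,y):=\chi^2(r^2,(1-r)^2)$. In both cases
$$
m=\tau(r,1-r)+(1-\tau)\phi\ ,\qquad
\phi:=(\lambda_+x,\lambda_-y)\ ,\qquad \phi_0>0\ .
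$$

Fix $\omega>0$ and $0<\delta<\min\{r,1-r\}/4$. We call a cluster a
\emph{droplet} if its content belongs to
$$
\mathcal L:=\big\{v=(k,l):\ |v|\ge\omega T,\ \big|k/|v|-r\big|\le\delta\big\}\ .
$$
This set is closed under addition. Let $N_\emptyset$ be the number of
empty clusters.

\begin{Le}
\label{fluid}
Under $\mu_N$ the droplets have total content $\tau(r,1-r)N+o(N)$, and
$N_\emptyset=\phi_0m_0N+o(N)$. For any $t_N\to\infty$, the clusters
longer than $t_N$ that are not droplets have total length $o(N)$.
\end{Le}
\begin{proof}
We first work under $\mathbb P_{x,y}$. For a fixed word,
$f(w)\to\lambda_+^k\lambda_-^l$, because the weights of the upward
steps tend to zero. By \eqref{crude} and dominated convergence,
$G(x,y)\to1/\phi_0$. So the law of $v_1$ converges to
$$
p_*(k,l)=\phi_0\binom{k+l}k\phi_+^k\phi_-^l\ ,
$$
which has mean $\phi/\phi_0$. Moreover
$$
\mathbb P_{x,y}(|v_1|=n,\ v_1\notin\mathcal L)\le Ce^{-cn}\ ,
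$$
with constants depending on $\omega$ and $\delta$. For $n<\omega T$
this follows from \eqref{crude}, since $e^{-T}\le e^{-n/\omega}$. For
$n\ge\omega T$ it follows from \eqref{chernoff} and \eqref{crude}.

Hence the three variables
$$
v_i\mathbf 1\{v_i\notin\mathcal L\}\ ,\qquad
\mathbf 1\{v_i=0\}\ ,\qquad
|v_i|\,\mathbf 1\{v_i\notin\mathcal L,\ |v_i|>t_N\}
$$
have uniformly exponential tails, and their means tend to
$\phi/\phi_0$, $\phi_0$ and $0$. Their averages over $i\le N_0$
deviate from these limits by a fixed amount with probability at most
$e^{-cN}$. We have $m_0\phi/\phi_0=(1-\tau)\phi$, and on $\mathcal C$
the total content is $Nm+o(N)$. So the lemma follows once we prove
that $\mathbb P_{x,y}(\mathcal C)\ge e^{-o(N)}$.

Fix a small $\gamma>0$. Choose $R$ so that $p_*(|v|\le R)>1-\gamma$
and the mean of $p_*$ conditioned on $|v|\le R$ is within $\gamma^2$
of $\phi/\phi_0$. With probability at least $e^{-C\gamma N}$, the
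first $\lfloor(1-\gamma)N_0\rfloor$ words have length at most $R$ and
total content $(1-\gamma)(1-\tau)\phi N+O(\gamma^2N)$. We prescribe
the contents of the remaining words so that $\mathcal C$ occurs.

If $\tau=0$, the missing content is $\gamma Nm+O(\gamma^2N)$ and we
spread it evenly. Each remaining word gets a content bounded
independently of $\gamma$. Its probability is bounded below because
$\phi_\pm>0$. If $\tau>0$, the missing content is
$\tau(r,1-r)N+O(\gamma N)$. We put it in one word and leave the others
empty. By lemma \ref{content} and $T=o(N)$, this content has
probability at least $e^{-C\gamma N}$. In both cases
$\mathbb P_{x,y}(\mathcal C)\ge e^{-C\gamma N}$ for large $N$, with
$C$ independent of $\gamma$.
\end{proof}

It remains to see how the mass is shared among the droplets. We write
$\mathbb E$ for expectation under $\mu_N$.

\begin{Le}
\label{merge}
Let $\chi>1$ and $\epsilon>0$. We can choose $\delta$ and $\omega$ so
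that, for large $N$ and all $t\ge3\omega T$,
\begin{align}
\mathbb E\Big[\sum_{\substack{i\ne j:\ v_i,v_j\in\mathcal L\\
|v_i|,|v_j|\le t}}|v_i||v_j|\Big]
&\le CN^2\,t^{1/2}\,e^{-(\kappa/2-3\epsilon)T}\ ,\label{small}\\
\mathbb E\Big[N_\emptyset\sum_{i:\ v_i\in\mathcal L,\ |v_i|>t}|v_i|\Big]
&\le CN^2\,t^{-1/2}\,e^{(\kappa/2+3\epsilon)T}\ .\label{big}
\end{align}
\end{Le}
\begin{proof}
The list of contents has probability proportional to $\prod_iZ(v_i)$
on $\mathcal C$, and $Z(0)=1$. Let $v',v''$ be nonzero and
$v=v'+v''$. Replacing $(v_i,v_j)=(v',v'')$ by $(v,0)$ preserves
$\mathcal C$, and so
\begin{equation}
\mathbb E\,\#\{i\ne j:v_i=v',\,v_j=v''\}
=\frac{Z(v')Z(v'')}{Z(v)}\,
\mathbb E\big[N_\emptyset\,\#\{i:v_i=v\}\big]\ .
\label{identity}
\end{equation}

By lemma \ref{content} and the continuity of $\kappa(\cdot)$ we can
choose $\delta$ and $\omega$ so that
$$
Z(k,l)=n^{-2}\exp\{2nH(k/n)-\kappa T/2\pm\epsilon T\}
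$$
whenever $n=k+l\ge\omega T$ and $|k/n-r|\le2\delta$. Suppose that $v'$
and $v''$ satisfy these conditions. Call $n',n''$ their lengths and
$k',k''$ their first coordinates. Then
\begin{equation}
n'n''\,\frac{Z(v')Z(v'')}{Z(v)}
=\frac{n^2}{n'n''}\,\exp\{-2\Theta-\kappa T/2\pm3\epsilon T\}\ ,
\label{ratio}
\end{equation}
where $\Theta:=nH(k/n)-n'H(k'/n')-n''H(k''/n'')$. By Taylor's formula,
$\Theta$ lies between two positive multiples of
$(k'-n'k/n)^2\,n/(n'n'')$.

Fix $v$ and sum \eqref{ratio} over the splittings with
$v',v''\in\mathcal L$. For given $n'$ we have
$\sum_{k'}e^{-2\Theta}\le C(n'n''/n)^{1/2}$, and also
$\sum_{n'}(n'n'')^{-1/2}\le C$. So the sum is at most
$Cn^{3/2}e^{-(\kappa/2-3\epsilon)T}$. By \eqref{identity}, the left
side of \eqref{small} is at most
$$
Ce^{-(\kappa/2-3\epsilon)T}\,
\mathbb E\Big[N_\emptyset\sum_{|v_i|\le2t}|v_i|^{3/2}\Big]\ .
$$
Since $N_\emptyset\le N$ and $\sum_i|v_i|\le N$, this gives
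\eqref{small}.

Now let $v\in\mathcal L$ with $n>t$. There are at least $cn^{3/2}$
splittings with $n/3\le n'\le2n/3$ and $|k'-n'k/n|\le\sqrt n$. For
large $N$ they all satisfy \eqref{ratio} with $\Theta\le C$. Summing
\eqref{identity} over them and over $v$, with weights $n'n''$, we get
$$
N^2\ge\mathbb E\sum_{i\ne j}|v_i||v_j|\ge
c\,e^{-(\kappa/2+3\epsilon)T}\,
\mathbb E\Big[N_\emptyset\sum_{v_i\in\mathcal L,\ |v_i|>t}|v_i|^{3/2}\Big]\ ,
$$
which gives \eqref{big}.
\end{proof}

\begin{Th}
\label{Th2}
Let $m\in\Delta^\circ$ and assume \eqref{hyp}. When $\chi>1$, let
$(\tau,r)$ solve \eqref{lever} and let $\kappa=\kappa(r)$ be given by
\eqref{kappa}. Under $\mu_N$ the following statements hold.

\smallskip\noindent
{\rm(i)} If $\chi\le1$, the longest cluster has length $o(N)$ and
$\pi_N\to m$ in probability.

\smallskip\noindent
{\rm(ii)} If $\chi>1$ and $\limsup(1-q)\log N<\kappa$, the longest
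cluster has length $\tau N+o(N)$ and the second longest has length
$o(N)$. The profile $\pi_N$ converges in law to the profile equal to
$(r,1-r)$ on a uniformly placed arc of length $\tau$, and to
$(\lambda_+r^2,\lambda_-(1-r)^2)$ elsewhere.

\smallskip\noindent
{\rm(iii)} If $\chi>1$ and $\liminf(1-q)\log N>\kappa$, the longest
cluster has length $o(N)$ and $\pi_N\to m$ in probability. For every
$\gamma\in(0,\kappa)$, the clusters with length between
$e^{(\kappa-\gamma)/(1-q)}$ and $e^{(\kappa+\gamma)/(1-q)}$ cover
$\tau N+o(N)$ sites.
\end{Th}
\begin{proof}
We first prove the statements on the clusters. By lemma \ref{fluid}
with $t_N=\sqrt N$, the longest cluster that is not a droplet has
length $o(N)$. The droplets have total length $L=\tau N+o(N)$. This
settles case (i).

In case (ii), take $\epsilon$ such that $N\le e^{(\kappa-8\epsilon)T}$
for large $N$. With $t=N$, the right side of \eqref{small} is at most
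$CN^2e^{-\epsilon T}$. If $L_1$ is the length of the longest droplet,
the sum in \eqref{small} is at least $L(L-L_1)$. Hence $L-L_1=o(N)$.
By lemma \ref{fluid}, the longest droplet has content
$\tau(r,1-r)N+o(N)$.

In case (iii), put $t_\pm:=e^{(\kappa\pm8\epsilon)T}$, with
$8\epsilon<\gamma$ and $\epsilon$ so small that $t_+=o(N)$. By
\eqref{small}, the total length of the droplets not longer than $t_-$
has second moment at most $Nt_-+CN^2e^{-\epsilon T}=o(N^2)$. With
$t=t_+$, the right side of \eqref{big} is $CN^2e^{-\epsilon T}$, while
$N_\emptyset\ge cN$ with probability tending to one. So the droplets
longer than $t_+$ also have total length $o(N)$. Together with the
last statement of lemma \ref{fluid}, this proves both claims on the
clusters.

We turn to the profiles. Given the collection of clusters, their order
in the list is uniformly random. In cases (i) and (iii) the partial
sums of the vectors $(v_i,1)$ have conditional variance at most
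$C\sum_i(1+|v_i|)^2=o(N^2)$. By Chebyshev's inequality and
monotonicity, they are uniformly within $o(N)$ of a linear function of
the index. As all clusters have length $o(N)$, this gives
$\pi_N\to m$.

In case (ii) the same argument applies to the other clusters, read
starting after the longest one. They fill an arc of length
$1-\tau+o(1)$ with asymptotically constant profile $\phi$. Inside the
longest cluster, given its content $(k,l)$ with $n=k+l$, a word $w$
has probability $f(w)/Z(k,l)$. Here $I=(0,1)$, so \eqref{upper} with
$g_j=k/n$ gives $f(w)\le e^{nH(k/n)}$. By lemma \ref{content}, the law
of the word is at most $e^{o(N)}$ times the uniform law on the words
of that content. Under the uniform law, a fixed deviation from the
constant profile has probability at most $e^{-cN}$, by Hoeffding's
inequality for sampling without replacement. So the profile inside
tends to $(r,1-r)$. Finally, the position of the cluster is uniform by
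rotation invariance.
\end{proof}

For the neutral system with $\alpha=\beta$, the curve $\chi=1$ gives
$m_\pm=\lambda_\pm/4$. This is the first order estimate
$(1-q)/(4\alpha)$ obtained in \cite{RSS} for the apparent critical
density.

For fixed $\alpha$ and $\beta$ we have $\chi=\infty$, $\tau=m_++m_-$
and $r=m_+/\tau$. The identity
$\Li(-z)+\Li(-1/z)=-\pi^2/6-\frac12\log^2z$ turns \eqref{kappa} into
$$
\kappa=2\pi^2+2\log^2(m_+/m_-)\ .
$$
Thus the condensate of the neutral system persists up to rings of size
$\exp\{(2\pi^2+o(1))/(1-q)\}$. In a charged system it persists on
exponentially larger rings, but it dissolves there too.

\begin{thebibliography}{99}

\bibitem{A} O. Angel, \emph{The stationary measure of a 2-type totally
asymmetric exclusion process}, J. Combin. Theory Ser. A 113 (2006),
625--635.

\bibitem{AHR1} P.F. Arndt, T. Heinzel, V. Rittenberg,
\emph{Spontaneous breaking of translational invariance in
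one-dimensional stationary states on a ring}, J. Phys. A 31 (1998),
L45.

\bibitem{AHR2} P.F. Arndt, T. Heinzel, V. Rittenberg,
\emph{Spontaneous breaking of translational invariance and spatial
condensation in stationary states on a ring. I. The neutral system},
J. Stat. Phys. 97 (1999), 1--65.

\bibitem{AR} P.F. Arndt, V. Rittenberg, \emph{Spontaneous breaking of
translational invariance and spatial condensation in stationary states
on a ring. II. The charged system and the two-component Burgers
equations}, J. Stat. Phys. 107 (2002), 989--1013.

\bibitem{AI} R. Askey, M.E.H. Ismail, \emph{Recurrence relations,
continued fractions and orthogonal polynomials}, Mem. Amer. Math. Soc.
49 (1984), no. 300.

\bibitem{AW} R. Askey, J. Wilson, \emph{Some basic hypergeometric
orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer.
Math. Soc. 54 (1985), no. 319.

\bibitem{BCGJ} J. Blank, P. Chleboun, S. Grosskinsky,
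W. Jatuviriyapornchai, \emph{Condensation in stochastic lattice gases
with size-dependent stationary weights}, arXiv:2603.00806.

\bibitem{BW} W. Bryc, J. Weso\l owski, \emph{Askey-Wilson polynomials,
quadratic harnesses and martingales}, Ann. Probab. 38 (2010),
1221--1262.

\bibitem{BZ} W. Bryc, P. Zatitskii, \emph{A two-line representation of
stationary measure for open TASEP}, Electron. J. Probab. 29 (2024).

\bibitem{CZ} L. Cantini, A. Zahra, \emph{Hydrodynamic behavior of the
2-TASEP}, arXiv:2201.11982.

\bibitem{CGG} P. Chleboun, S. Gabriel, S. Grosskinsky,
\emph{Poisson-Dirichlet asymptotics in condensing particle systems},
Electron. J. Probab. 27 (2022).

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large deviations techniques
and applications}, second edition, Springer, 1998.

\bibitem{DEHP} B. Derrida, M.R. Evans, V. Hakim, V. Pasquier,
\emph{Exact solution of a 1D asymmetric exclusion model using a matrix
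formulation}, J. Phys. A 26 (1993), 1493--1517.

\bibitem{DJLS} B. Derrida, S.A. Janowsky, J.L. Lebowitz, E.R. Speer,
\emph{Exact solution of the totally asymmetric simple exclusion
process: shock profiles}, J. Stat. Phys. 73 (1993), 813--842.

\bibitem{DLS} B. Derrida, J.L. Lebowitz, E.R. Speer, \emph{Exact large
deviation functional of a stationary open driven diffusive system: the
asymmetric exclusion process}, J. Stat. Phys. 110 (2003), 775--810.

\bibitem{G} D. Gabrielli, \emph{From combinatorics to large deviations
for the invariant measures of some multiclass particle systems},
Markov Process. Related Fields 14 (2008), 365--402.

\bibitem{GI} D. Gabrielli, F. Iacovissi, \emph{Large deviations and
the matrix product ansatz}, arXiv:2601.11820.

\bibitem{HE} T. Hanney, M.R. Evans, \emph{Condensation transitions in
two species zero-range process}, arXiv:cond-mat/0308284.

\bibitem{HY} M. Hegde, Z. Yang, \emph{Large deviation principle for
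the stationary measures of open asymmetric simple exclusion
processes}, preprint, 2024.

\bibitem{KLMST} Y. Kafri, E. Levine, D. Mukamel, G.M. Sch\"utz,
J. T\"or\"ok, \emph{Criterion for phase separation in one-dimensional
driven systems}, Phys. Rev. Lett. 89 (2002), 035702.

\bibitem{KLMT} Y. Kafri, E. Levine, D. Mukamel, J. T\"or\"ok,
\emph{Sharp crossover and anomalously large correlation length in
driven systems}, arXiv:cond-mat/0206145.

\bibitem{RSS} N. Rajewsky, T. Sasamoto, E.R. Speer, \emph{Spatial
particle condensation for an exclusion process on a ring}, Physica A
279 (2000), 123--142.

\bibitem{R} R.T. Rockafellar, \emph{Convex analysis}, Princeton
University Press, 1970.

\bibitem{SZ} T. Sasamoto, D. Zagier, \emph{On the existence of a phase
transition for an exclusion process on a ring}, J. Phys. A 34 (2001),
5033--5039.

\end{thebibliography}

\end{document}
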